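\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
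\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Expanding curves of matrices and Dirichlet's theorem: a short proof of equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of N.~Shah and L.~Yang on expanding translates of an analytic curve of $m\times n$ matrices in a homogeneous space $G/\Gamma$: no mass escapes if the curve is generic, and the translates equidistribute if it is supergeneric. The required statement about linear representations is obtained by simultaneously diagonalizing two commuting projections. A slightly sharper form of that statement allows us to replace the curve by short polynomial arcs, so that only the classical results on polynomial trajectories are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Improving Dirichlet's theorem for matrices}
Let $\Phi\in\M(m\times n,\R)$. Dirichlet's theorem of 1842 says that, with $\delta=1$ and the supremum norm, the inequalities
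\begin{equation}\label{eq:dirichlet}
\norm{\mathbf p}\le\delta Q^{m},\qquad \norm{\Phi\mathbf p-\mathbf q}\le\delta Q^{-n}
\end{equation}
have a solution $\mathbf p\in\Z^n\setminus\{0\}$, $\mathbf q\in\Z^m$ for every $Q\ge1$. The matrix $\Phi$ is called \emph{$DT$-improvable} if, for some $\delta<1$, they remain solvable for all large $Q$.

Davenport and Schmidt \cite{DS70} began the study of this property along curves. Their work was extended by Baker \cite{Bak78}, Bugeaud \cite{Bug02}, and Kleinbock and Weiss \cite{KW08}, in each case for sufficiently small $\delta$. Shah \cite{Sha09a} treated every $\delta<1$ for analytic curves with $m=1$, and L.~Yang \cite{Yan16} did so for $m=n$. For arbitrary $m$ and $n$, Shah and L.~Yang \cite{SY16} introduced the following conditions. All intervals below have positive length.

\begin{definition}\label{def:generic}
Let $\varphi:I\to\M(m\times n,\R)$ be an analytic curve and let $s_0\in I$. The properties of being \emph{generic at $s_0$} and \emph{supergeneric at $s_0$} are defined recursively.
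\begin{enumerate}
\item Let $m=n$. The curve is generic at $s_0$ if $\varphi(s)-\varphi(s_0)$ is invertible for all $s$ in some interval $J\subset I$. Put
\[
\mathcal E=\begin{bmatrix}\I_m&0\\0&-\I_m\end{bmatrix},\qquad
\mathfrak n^-(X)=\begin{bmatrix}0&0\\X&0\end{bmatrix}.
\]
Call a subalgebra of $\mathfrak{sl}(2m,\R)$ \emph{observable} if it is the annihilator of a nonzero vector in a finite dimensional representation of $\SL(2m,\R)$. The curve is supergeneric at $s_0$ if, in addition, no proper observable subalgebra contains $\mathcal E$ together with all the elements
\[
\mathfrak n^-\bigl((\varphi(s_1)-\varphi(s_0))^{-1}-(\varphi(s_2)-\varphi(s_0))^{-1}\bigr),\qquad s_1,s_2\in J.
\]
\item Let $m<n$, and write $\varphi=[\varphi_1;\varphi_2]$ with $\varphi_1$ of size $m\times m$. The curve is (super)generic at $s_0$ if $\varphi_1(s)-\varphi_1(s_0)$ is invertible for all $s$ in some interval $J\subset I$, and the curve
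\[
\psi(s)=(\varphi_1(s)-\varphi_1(s_0))^{-1}(\varphi_2(s)-\varphi_2(s_0))\in\M(m\times(n-m),\R),\qquad s\in J,
\]
is (super)generic at some point of $J$.
\item Let $m>n$. The curve is (super)generic at $s_0$ if its transpose is.
\end{enumerate}
The curve is \emph{(super)generic} if it is so at some point of $I$.
\end{definition}

\begin{remark}\label{rmk:coprime}
If $m$ and $n$ are coprime, then generic curves are supergeneric. Indeed, the recursion is Euclid's algorithm, so it ends with $m=n=1$. There a generic curve is nonconstant on $J$, by analyticity. A nonzero vector annihilated by $\mathcal E$ and $\mathfrak n^-(1)$ is a lowest weight vector of weight $0$, and is therefore annihilated by $\mathfrak{sl}(2,\R)$.
\end{remark}

\begin{theorem}[\cite{SY16}]\label{thm:dirichlet}
Let $I$ be a compact interval and let $\varphi:I\to\M(m\times n,\R)$ be analytic. Suppose that $\varphi$ is supergeneric, or that it is generic and $\gcd(m,n)=1$. Then for almost every $s\in I$ the matrix $\varphi(s)$ is not $DT$-improvable.
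\end{theorem}

\subsection{Translates of curves in homogeneous spaces}
Let $H=\SL(m+n,\R)$. For $t\in\R$ and $X\in\M(m\times n,\R)$, put
\[
a(t)=\begin{bmatrix}e^{nt}\I_m&0\\0&e^{-mt}\I_n\end{bmatrix},\qquad
u(X)=\begin{bmatrix}\I_m&X\\0&\I_n\end{bmatrix}.
\]
Through the correspondence of Dani \cite{Dan85}, in the form used in \cite{KW08,Sha09a}, Theorem~\ref{thm:dirichlet} becomes a statement about the lattices $a(t)u(\varphi(s))\Z^{m+n}$. The underlying dynamical result is the main theorem of \cite{SY16}, and our aim is to give a simple proof of it.

\begin{theorem}[\cite{SY16}]\label{thm:main}
Let $G$ be a Lie group containing $H$, let $\Gamma$ be a lattice in $G$, and let $\mu_G$ be the $G$-invariant probability measure on $G/\Gamma$. Let $x=g\Gamma$ be a point whose $H$-orbit is dense. Given an analytic curve $\varphi:I\to\M(m\times n,\R)$ on a compact interval, define probability measures $\mu_t$, $t>0$, by
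\[
\mu_t(f)=\frac1{\abs I}\int_I f\bigl(a(t)u(\varphi(s))x\bigr)\dd s,\qquad f\in C_c(G/\Gamma).
\]
\begin{enumerate}
\item If $\varphi$ is generic, then all weak-$*$ limit points of $\{\mu_t\}$ are probability measures.
\item If $\varphi$ is supergeneric, or if it is generic and $\gcd(m,n)=1$, then $\mu_t\to\mu_G$ as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier proofs}
The proof in \cite{SY16} has two parts. The dynamical part twists the curve by a path in the centralizer of $\{a(t)\}$, to produce invariance under a fixed unipotent group. It then applies Ratner's theorem, together with non-divergence and linearization for the $(C,\alpha)$-good functions of Kleinbock and Margulis \cite{KM98}. The algebraic part, which is the heart of the matter, consists of two lemmas on representations of $H$. They are proved by decomposing under a family of copies of $\SL(2,\R)$ and applying a weight inequality for $\SL(2,\R)$. Later P.~Yang \cite{Yan20} proved a much more general theorem, for all semisimple groups, which we do not reprove. He keeps the twisting and the $(C,\alpha)$-good functions, and bases the algebraic part on Kempf's theory of instability \cite{Kem78}.

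We simplify both parts.

In the algebraic part we keep from \cite{SY16} the induction along Euclid's algorithm and the passage to the component of top weight. The inductive step now comes from one observation: two subspaces that span $\R^{m+n}$ are the kernels of two commuting projections. Reading off joint eigenvalues gives both the weight inequality and its equality case (Lemma~\ref{lem:two}). Neither the $\SL(2,\R)$ inequality nor instability theory is needed. The argument carries over to arbitrary representations the dimension count for pencils in the appendix of \cite{SY16}. The filtration attached to a subspace, and the simultaneous splitting of two filtrations, are standard devices; see for instance \cite{Kem78,FW94}.

In the dynamical part we replace the curve by Taylor polynomials on shrinking intervals. This idea is taken from work on smooth curves by Shah \cite{Sha09b}, Shah and P.~Yang \cite{SY22}, and Shin \cite{Shi25}, where the expansion of short arcs needs representation theory of its own. We let the intervals shrink slowly, and the expansion then follows in a few lines from the algebraic lemma (see Lemma~\ref{lem:expansion}). A short arc has an almost constant direction, so no twisting is needed. It is polynomial, so $(C,\alpha)$-good functions do not appear.

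The dynamical results that we quote are Theorems~\ref{thm:nondiv}, \ref{thm:ratner} and~\ref{thm:lin}. They are general facts about unipotent flows and polynomial trajectories. No result of \cite{SY16} or \cite{Yan20} is used.

\subsection{Organization of the paper}
In \S\ref{sec:arcs} we state the Basic Lemma, construct the arcs, and show that their limit measures are probability measures invariant under a unipotent group. In \S\ref{sec:ratner} we show that a limit measure other than $\mu_G$ yields a vector of the kind described by the Basic Lemma. That lemma is proved in \S\ref{sec:linear}, which uses nothing from the dynamical arguments. The two theorems are proved in \S\ref{sec:proof}.

\begin{notation}
Representations are real and finite dimensional, and $V^H$ denotes the space of $H$-fixed vectors of $V$. A representation $V$ of $H$ is a direct sum of weight spaces $\{v:a(t)v=e^{kt}v \text{ for all } t\}$, $k\in\Z$. We write $v^+$ and $v^0$ for the components of $v$ of positive weight and of weight zero.

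We twice use the following form of the \emph{semicontinuity of rank}. Suppose a linear map depends continuously on a parameter and always vanishes on a given subspace. If its kernel equals that subspace at one parameter, then it does so at all nearby parameters.
\end{notation}

\section{Polynomial arcs, unipotent invariance and non-divergence}\label{sec:arcs}

\subsection{The Basic Lemma}
The hypotheses on the curve enter through the following statement, whose proof is deferred to \S\ref{sec:linear}.

\begin{lemma}[Basic Lemma]\label{lem:basic}
Let $V$ be a representation of $H$, let $\varphi:I\to\M(m\times n,\R)$ be an analytic curve on an interval, and put
\[
S=\{v\in V:(u(\varphi(s))v)^+=0\text{ for all }s\in I\}.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\varphi$ is generic at $s_0$, then the map $v\mapsto(u(\varphi(s_0))v)^0$ is injective on $S$.
\item If $\varphi$ is supergeneric, then $S=V^H$.
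\end{enumerate}
\end{lemma}

\subsection{Expansion of polynomial arcs}\label{sub:arcs}
In the rest of this section, and in \S\ref{sec:ratner} and \S\ref{sec:proof}, we are in the setting of Theorem~\ref{thm:main} and $\varphi$ is generic. As $Hx$ is connected and dense, the identity component of $G$ is transitive on $G/\Gamma$. So we may assume that $G$ is connected.

Let $\mathfrak g$ be the Lie algebra of $G$, and let $G$ act on $V=\bigoplus_i\bigwedge^i\mathfrak g$ through $\Ad$. Give $V$ a Euclidean norm for which the weight spaces of $\{a(t)\}$ are orthogonal. Then
\begin{equation}\label{eq:weights}
\norm{a(t)v}\ge\max\bigl(e^t\norm{v^+},\norm{v^0}\bigr),\qquad t\ge0.
\end{equation}
Let $S\subset V$ be as in Lemma~\ref{lem:basic}. Call an interior point $s$ of $I$ \emph{regular} if $\varphi'(s)\ne0$ and $v\mapsto(u(\varphi(s))v)^0$ is injective on $S$. A generic curve is nonconstant. Hence, by Lemma~\ref{lem:basic}(a) and analyticity, all but finitely many points of $I$ are regular.

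For $k\ge0$ define the linear map $T_{s,k}v=\frac1{k!}\frac{\mathrm d^k}{\mathrm ds^k}(u(\varphi(s))v)^+$. By analyticity, $S=\bigcap_{k\ge0}\ker T_{s,k}$ for each $s\in I$. Finitely many $k$ suffice at each $s$, and by semicontinuity of rank the same ones suffice near $s$. Since $I$ is compact, there is an integer $D\ge0$ with
\begin{equation}\label{eq:jets}
S=\bigcap_{k=0}^D\ker T_{s,k}\qquad\text{for all }s\in I.
\end{equation}
Put
\[
d=(m+n)(D+1),\qquad \ell=\ell(t)=e^{-t/(D+1)},
\]
so that
\begin{equation}\label{eq:scales}
e^t\ell^D=\ell^{-1},\qquad a(t)u(X)=u(\ell^{-d}X)a(t).
\end{equation}
Let $P_s(h)=\sum_{k=0}^d\varphi^{(k)}(s)h^k/k!$, and define
\[
\theta_{s,t}(\eta)=a(t)u(P_s(\ell\eta)),\qquad
\nu_{s,t}(f)=\int_0^1f(\theta_{s,t}(\eta)x)\dd\eta .
\]
By Taylor's theorem and \eqref{eq:scales}, for each interior point $s$ we have, as $t\to+\infty$ and uniformly in $\eta\in[0,1]$,
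\begin{equation}\label{eq:taylor}
a(t)u(\varphi(s+\ell\eta))=u(O(\ell))\,\theta_{s,t}(\eta).
\end{equation}

\begin{lemma}\label{lem:expansion}
For each regular point $s$ there is $c>0$ such that, for all $t\ge0$ and $v\in V$,
\[
\sup_{0\le\eta\le1}\norm{\theta_{s,t}(\eta)v}\ge c\bigl(\norm v+\ell^{-1}\dist(v,S)\bigr).
\]
\end{lemma}

\begin{proof}
Denote the left side by $M$. The implied constants below do not depend on $t$ or $v$. The function $\eta\mapsto(u(P_s(\ell\eta))v)^+$ is a polynomial of degree at most $d\dim V$. For $k\le D$, its coefficient of $\eta^k$ is $\ell^kT_{s,k}v$. All norms on the space of such polynomials are equivalent, so \eqref{eq:weights}, \eqref{eq:jets} and \eqref{eq:scales} give
\[
M\gg e^t\ell^D\max_{k\le D}\norm{T_{s,k}v}\gg\ell^{-1}\dist(v,S).
\]
Taking $\eta=0$ in the supremum also gives $M\ge\norm{(u(\varphi(s))v)^0}$. Since $s$ is regular, the seminorm $\dist(v,S)+\norm{(u(\varphi(s))v)^0}$ is a norm on $V$. As $\ell\le1$, it follows that $M\gg\norm v$.
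\end{proof}

\subsection{Unipotent invariance}

\begin{proposition}\label{prop:invariance}
Let $s$ be regular. Every weak-$*$ limit point of $\nu_{s,t}$ as $t\to+\infty$ is invariant under the nontrivial $\Ad$-unipotent group $W_s=\{u(r\varphi'(s)):r\in\R\}$.
\end{proposition}

\begin{proof}
Fix $r\in\R$. By \eqref{eq:scales}, uniformly in $\eta\in[0,1]$,
\[
\theta_{s,t}(\eta+r\ell^{d-1})=u\bigl(r\varphi'(s)+O(\ell)\bigr)\,\theta_{s,t}(\eta).
\]
Since $d\ge2$, the shift $r\ell^{d-1}$ tends to $0$. A function $f\in C_c(G/\Gamma)$ is bounded and uniformly continuous under left translation. So the integrals of $f$ and of $y\mapsto f(u(r\varphi'(s))y)$ against $\nu_{s,t}$ differ by $o(1)$.
\end{proof}

\subsection{Non-divergence}
Let $\mathcal P_k$ be the set of continuous maps $\Theta:\R\to G$ such that the matrix entries of $\Ad\Theta$ are polynomials of degree at most $k$. All the maps $\eta\mapsto\theta_{s,t}(\eta)g$ belong to $\mathcal P_k$ with $k=d\dim G$. The next theorem is the Dani--Margulis criterion, in the form given by Shah for a lattice in any connected Lie group.

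\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{Sha96}}; see also \cite{DM93}]\label{thm:nondiv}
There is a closed discrete set $\Sigma\subset V$, a finite union of $\Gamma$-orbits of nonzero vectors, with the following property. Given $k$ and $\epsilon,\rho>0$, there is a compact set $C\subset G/\Gamma$ such that every $\Theta\in\mathcal P_k$ satisfies at least one of the following:
\begin{enumerate}
\item $\sup_{0\le\eta\le1}\norm{\Theta(\eta)v}<\rho$ for some $v\in\Sigma$;
\item $\abs{\{\eta\in[0,1]:\Theta(\eta)\Gamma\in C\}}\ge1-\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:tight}
For each regular point $s$, the family $\{\nu_{s,t}:t\ge0\}$ is tight.
\end{proposition}

\begin{proof}
Choose $\rho>0$ with $c\norm{gv}\ge\rho$ for all $v\in\Sigma$, where $c$ is given by Lemma~\ref{lem:expansion}. That lemma excludes the first alternative for $\Theta=\theta_{s,t}g$. Hence, for each $\epsilon>0$, there is a compact set $C$ with $\nu_{s,t}(C)\ge1-\epsilon$ for all $t\geq 0$.
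\end{proof}

\section{Ratner's theorem and linearization for the arcs}\label{sec:ratner}

Let $\mathcal L$ be the class of proper closed connected subgroups $L<G$ such that $L\cap\Gamma$ is a lattice in $L$ and the group generated by the $\Ad_G$-unipotent one-parameter subgroups of $L$ acts ergodically on $L\Gamma/\Gamma$. For $L\in\mathcal L$ with Lie algebra $\mathfrak l$, choose a nonzero vector $v_L\in\bigwedge^{\dim L}\mathfrak l\subset V$. The orbit $L\Gamma/\Gamma$ is closed, and $\Gamma v_L$ is closed and discrete in $V$ \cite[Theorem 3.4]{DM93}. For a nontrivial $\Ad$-unipotent one-parameter subgroup $W$ of $G$, put
\[
N(L,W)=\{h\in G:h^{-1}Wh\subset L\},\qquad
N^*(L,W)=N(L,W)\setminus\bigcup_{L'\in\mathcal L,\ L'\subsetneq L}N(L',W).
\]

\begin{theorem}[Ratner \cite{Rat91}; see {\cite[Theorem 2.2]{MS95}}]\label{thm:ratner}
If $\nu\neq\mu_G$ is a $W$-invariant probability measure on $G/\Gamma$, then there are $L\in\mathcal L$ and a compact set $C\subset N^*(L,W)\Gamma/\Gamma$ with $\nu(C)>0$.
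\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{Sha96}}, after \cite{DM93}]\label{thm:lin}
Let $L\in\mathcal L$, let $C\subset N^*(L,W)\Gamma/\Gamma$ be compact, and let $k$ and $\epsilon>0$ be given. There are $R>0$ and an open set $\mathcal O\supset C$ such that every $\Theta\in\mathcal P_k$ satisfies at least one of the following:
\begin{enumerate}
\item $\sup_{0\le\eta\le1}\norm{\Theta(\eta)\gamma v_L}\le R$ for some $\gamma\in\Gamma$;
\item $\abs{\{\eta\in[0,1]:\Theta(\eta)\Gamma\in\mathcal O\}}\le\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:obstruction}
Let $s$ be regular, and suppose that $\nu_{s,t_i}\to\nu\ne\mu_G$ for some sequence $t_i\to+\infty$. Then there are $L\in\mathcal L$ and $\gamma\in\Gamma$ with $N(L,W_s)\ne\emptyset$ and $g\gamma v_L\in S$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:invariance} and~\ref{prop:tight}, $\nu$ is a $W_s$-invariant probability measure. Take $L$ and $C$ from Theorem~\ref{thm:ratner}; in particular $N(L,W_s)\neq\emptyset$. Take $R$ and $\mathcal O$ from Theorem~\ref{thm:lin} with $\epsilon=\nu(C)/2$. For large $i$ we have $\nu_{s,t_i}(\mathcal O)>\epsilon$, so there is $v_i\in g\Gamma v_L$ with $\sup_\eta\norm{\theta_{s,t_i}(\eta)v_i}\le R$. By Lemma~\ref{lem:expansion}, the sequence $v_i$ is bounded and $\dist(v_i,S)\to0$. Since $g\Gamma v_L$ is closed and discrete, $v_i$ takes only finitely many values. Hence $v_i\in S$ for large $i$.
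\end{proof}

\section{Linear dynamics of two projections}\label{sec:linear}

\subsection{The filtration attached to a subspace}
Let $E$ be a finite dimensional real vector space and let $V$ be a representation of $\SL(E)$. We let $\gl(E)$ act on $V$ by declaring that scalars act as zero. A projection $p=p^2\in\gl(E)$ then acts diagonalizably, with real eigenvalues. Denote its eigenspaces by $V^\lambda(p)$, and put
\[
V^{\le\lambda}(p)=\bigoplus_{\kappa\le\lambda}V^\kappa(p),\qquad
V^{<\lambda}(p)=\bigoplus_{\kappa<\lambda}V^\kappa(p).
\]
Let $K=\ker p$. We embed $\SL(K)$ in $\SL(E)$ and $\gl(K)$ in $\gl(E)$, extending maps by the identity and by zero, respectively, on the image of $p$. Both commute with $p$, so they act on each $V^\lambda(p)$. The identity of $K$ becomes $1-p$, which acts on $V^\lambda(p)$ as $-\lambda$. Therefore, for $Z\in\gl(K)$,
\begin{equation}\label{eq:trace}
\text{the trace-free part of $Z$ on $K$ acts on $V^\lambda(p)$ as }\ Z+\lambda\frac{\tr Z}{\dim K}.
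\end{equation}
In particular, an $\SL(K)$-fixed vector in $V^0(p)$ is annihilated by all of $\gl(K)$.

\begin{lemma}\label{lem:filtration}
The subspaces $V^{\le\lambda}(p)$ and $V^{<\lambda}(p)$, and the action of $\SL(K)$ on their quotient, depend only on $K$.
\end{lemma}

\begin{proof}
Let $p'$ be another projection with kernel $K$, so that $pp'=p$ and $p'p=p'$. Then $Y=p'-p$ satisfies $Y^2=0$ and $[p,Y]=-Y$. Thus $Y$ maps $V^\kappa(p)$ into $V^{\kappa-1}(p)$. Hence $h=\exp Y=1+Y$ preserves both subspaces and acts trivially on their quotient. But $h$ is the identity on $K$ and $hph^{-1}=p'$, so $h$ carries the objects defined by $p$ to those defined by $p'$.
\end{proof}

We may therefore write $V_K^{\le\lambda}$ and $V_K^{<\lambda}$ for these subspaces, and $\gr_K^\lambda V=V_K^{\le\lambda}/V_K^{<\lambda}$ for the resulting representation of $\SL(K)$. Each $h\in\SL(E)$ carries the objects attached to $K$ to those attached to $hK$.

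\begin{lemma}\label{lem:two}
Let $\dim E=m+n$ with $1\le m\le n$. Let $K,K'$ be subspaces of dimension $n$ with $K+K'=E$, and let $v\in V_K^{\le0}\cap V_{K'}^{\le0}$.
\begin{enumerate}
\item If $m=n$, then the projection onto $K'$ along $K$ annihilates $v$.
\item Suppose that $m<n$ and $v\in V_K^{\le\lambda}$. Then the class of $v$ in the representation $U=\gr_K^\lambda V$ of $\SL(K)$ lies in $U_{K\cap K'}^{\le m\lambda/n}$.
\item Suppose that $m<n$, and that the classes of $v$ in $\gr_K^0V$ and $\gr_{K'}^0V$ are fixed by $\SL(K)$ and $\SL(K')$ respectively. Then $v\in V^{\SL(E)}+V_K^{<0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_3=K\cap K'$, and write $K'=E_1\oplus E_3$ and $K=E_2\oplus E_3$. Then $E=E_1\oplus E_2\oplus E_3$. The coordinate projections $p$ onto $E_1$ and $q$ onto $E_2$ commute, have rank $m$, and have kernels $K$ and $K'$. Decompose $v$ into joint eigenvectors:
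\[
v=\sum_{i,j\le0}v_{i,j},\qquad pv_{i,j}=iv_{i,j},\qquad qv_{i,j}=jv_{i,j}.
\]
Only $i,j\le0$ occur, by the hypothesis and Lemma~\ref{lem:filtration}.

(1) Here $p+q=1$ acts as zero. So $v_{i,j}\ne0$ forces $i+j=0$, and hence $i=j=0$.

(2) Identify $U$ with $V^\lambda(p)$. The class of $v$ becomes $\sum_{j\le0}v_{\lambda,j}$. The restriction of $q$ to $K$ is a projection of rank $m$ with kernel $K\cap K'$. By \eqref{eq:trace}, its trace-free part multiplies $v_{\lambda,j}$ by $j+m\lambda/n\le m\lambda/n$.

(3) The vector $\sum_jv_{0,j}$ is annihilated by $\gl(E_2\oplus E_3)$. This algebra contains $q$, so the vector equals $v_{0,0}$. Symmetrically, $\sum_iv_{i,0}$ is annihilated by $\gl(E_1\oplus E_3)$ and equals $v_{0,0}$. The two algebras generate $\gl(E)$: since $E_3\neq0$, the missing block $\Hom(E_1,E_2)$ is spanned by $[\Hom(E_3,E_2),\Hom(E_1,E_3)]$, and likewise for $\Hom(E_2,E_1)$. Thus $v_{0,0}$ is fixed by $\SL(E)$, while $v-v_{0,0}=\sum_{i<0}\sum_jv_{i,j}\in V_K^{<0}$.
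\end{proof}

\subsection{Proof of the Basic Lemma}
For $X\in\M(m\times n,\R)$ let
\[
K_X=\ker[\I_m;X]=u(-X)K_0\subset\R^{m+n},
\]
and identify $K_0=0\oplus\R^n$ with $\R^n$. The projection $\diag(\I_m,0)$ has kernel $K_0$, and $\log a(1)=(m+n)\diag(\I_m,0)-m\I_{m+n}$. Hence $(u(X)v)^+=0$ if and only if $v\in V_{K_X}^{\le0}$. Writing $K(s)=K_{\varphi(s)}$, we get
\[
S=\bigcap_{s\in I}V_{K(s)}^{\le0}\supset V^H,
\]
and part (a) of the lemma says that $S\cap V_{K(s_0)}^{<0}=0$.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
We use induction on $m+n$, for all $V$ at once. The automorphism
\[
h\mapsto w(h^{\T})^{-1}w^{-1},\qquad w=\begin{bmatrix}0&-\I_n\\ \I_m&0\end{bmatrix},
\]
of $H$ sends $a(t)$ and $u(X)$ to the elements $a(t)$ and $u(X^{\T})$ defined for the pair $(n,m)$. So we may assume that $m\le n$. Let $s_0$ and $J$ be as in Definition~\ref{def:generic}. Subtracting $\varphi(s_0)$ from $\varphi$ replaces $S$ by $u(\varphi(s_0))S$, so we may also assume that $\varphi(s_0)=0$ and $K(s_0)=K_0$.

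\smallskip
\emph{Case 1: $m=n$.} Let $v\in S$. For $s\in J$ the subspaces $K_0$ and $K(s)$ are complementary. By Lemma~\ref{lem:two}(1), $v$ is annihilated by
\[
p_s=\begin{bmatrix}\I_m&0\\-\varphi(s)^{-1}&0\end{bmatrix},
\]
the projection onto $K(s)$ along $K_0$. Since $V^0(p_s)\cap V^{<0}_{K_0}=0$, this proves (a).

For (b), fix $s_*\in J$ and put $h=\exp\mathfrak n^-(\varphi(s_*)^{-1})$. Then $hv$ is annihilated by
\[
hp_sh^{-1}=\tfrac12(1+\mathcal E)+\mathfrak n^-\bigl(\varphi(s_*)^{-1}-\varphi(s)^{-1}\bigr),\qquad s\in J.
\]
Taking $s=s_*$, and taking differences, we see that the annihilator of $hv$ contains all the elements listed in Definition~\ref{def:generic}(1). If $v\neq0$ this annihilator is observable, so it equals $\mathfrak{sl}(2m,\R)$. Hence $v\in V^H$.

\smallskip
\emph{Case 2: $m<n$.} Whenever $r,s\in I$ and $\varphi_1(s)-\varphi_1(r)$ is invertible, put
\[
\psi_r(s)=(\varphi_1(s)-\varphi_1(r))^{-1}(\varphi_2(s)-\varphi_2(r)).
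\]
For such $r$ and $s$ we have $K(r)+K(s)=\R^{m+n}$. Moreover $u(\varphi(r))$ carries $K(r)$ onto $K_0=\R^n$, and carries $K(r)\cap K(s)$ onto $\ker(\varphi(s)-\varphi(r))=K_{\psi_r(s)}\subset\R^n$. The induction hypothesis applies to the curve $\psi=\psi_{s_0}$ on $J$ and the group $H'=\SL(K_0)$.

(a) Suppose that $0\ne v\in S\cap V_{K_0}^{<0}$. Choose the least $\lambda$ with $v\in V_{K_0}^{\le\lambda}$. Then $\lambda<0$, and the class of $v$ in $U=\gr_{K_0}^\lambda V$ is nonzero. By Lemma~\ref{lem:two}(2), this class lies in $U_{K_{\psi(s)}}^{<0}$ for every $s\in J$. That contradicts (a) for $\psi$.

(b) Let $U=\gr_{K_0}^0V$. By (b) for $\psi$, and since $U$ is finite dimensional, there are $s_1,\dots,s_k\in J$ such that
\begin{equation}\label{eq:open}
\bigcap_{i=1}^kU_{K_{\psi_r(s_i)}}^{\le0}=U^{H'}
\end{equation}
holds for $r=s_0$. The left side is the kernel of $y\mapsto\bigl((u(\psi_r(s_i))y)^+\bigr)_{i\le k}$, where $u$ and the weights now refer to the pair $(m,n-m)$. This map is defined and continuous in $r$ near $s_0$, and it vanishes on $U^{H'}$. By semicontinuity of rank, \eqref{eq:open} holds for all $r$ in a neighborhood $\Omega$ of $s_0$ in $I$.

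Let $v\in S$ and $r\in\Omega$. Apply Lemma~\ref{lem:two}(2) with $\lambda=0$ to each pair $K(r),K(s_i)$, and transport the result by $u(\varphi(r))$. Then \eqref{eq:open} shows that the class of $v$ in $\gr_{K(r)}^0V$ is fixed by $\SL(K(r))$.

The analytic function $\det\varphi_1$ is not identically zero, so we may choose $r\in\Omega$ with $\varphi_1(r)$ invertible. Lemma~\ref{lem:two}(3), applied to $K(s_0)$ and $K(r)$, gives $v=v'+v''$ with $v'\in V^H$ and $v''\in V_{K_0}^{<0}$. Finally $v''=v-v'\in S$, so $v''=0$ by (a).
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

We return to the notation of \S\ref{sub:arcs}.

\begin{proposition}\label{prop:local}
If $\varphi$ is supergeneric and $s$ is regular, then $\nu_{s,t}\to\mu_G$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
We argue as in the last step of \cite{SY16}. If the claim fails, Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:basic}(b) give $L\in\mathcal L$ with $N(L,W_s)\ne\emptyset$ and an $H$-fixed vector $v\in g\Gamma v_L$. The continuous map $h\mapsto h^{-1}v$ sends the dense subset $Hg\Gamma$ of $G$ into the closed discrete set $\Gamma v_L$. Since $G$ is connected, this map is constant. Thus $G$ fixes $v_L$, so $L$ is normal in $G$, and therefore $W_s\subset L$.

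Now $\mathfrak l$ meets the simple Lie algebra of $H$ in a nonzero ideal, so $H\subset L$. The closed set $Lx=gL\Gamma/\Gamma$ then contains the dense set $Hx$, and so $G=L\Gamma$. As $\Gamma$ is countable and $G$ is connected, this forces $L=G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in C_c(G/\Gamma)$ and $\omega\in L^1(I)$, and put $F_t(s)=f(a(t)u(\varphi(s))x)$. Extend $\omega$ and $F_t$ by zero outside $I$. As $t\to+\infty$,
\begin{equation}\label{eq:average}
\int_I\omega(s)F_t(s)\dd s
=\int_I\omega(s)\int_0^1F_t(s+\ell\eta)\dd\eta\dd s+o(1)
=\int_I\omega(s)\,\nu_{s,t}(f)\dd s+o(1).
\end{equation}
The first equality holds because translation is continuous in $L^1(\R)$. The second follows from \eqref{eq:taylor}, the uniform continuity of $f$, and dominated convergence.

(1) Suppose that $\mu_{t_i}\to\mu_\infty$. The measures $\mu_t$ with $t$ bounded are supported in a common compact set, so we may assume that $t_i\to+\infty$. Choose $f_j\in C_c(G/\Gamma)$ with $0\le f_j\le1$, such that every compact set lies in $\{f_j=1\}$ for all large $j$. By \eqref{eq:average} with $\omega=1/\abs I$,
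\[
\mu_\infty(G/\Gamma)\ge\mu_\infty(f_j)\ge\frac1{\abs I}\int_I\inf_i\nu_{s,t_i}(f_j)\dd s .
\]
By Proposition~\ref{prop:tight}, the integrand tends to $1$ at every regular point as $j\to\infty$. Hence $\mu_\infty$ has mass $1$.

(2) By Remark~\ref{rmk:coprime}, $\varphi$ is supergeneric in both cases. Proposition~\ref{prop:local}, \eqref{eq:average} and dominated convergence give
\begin{equation}\label{eq:weighted}
\lim_{t\to+\infty}\int_I\omega(s)f\bigl(a(t)u(\varphi(s))x\bigr)\dd s=\mu_G(f)\int_I\omega(s)\dd s .
\end{equation}
The theorem is the case $\omega=1/\abs I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Take $G=H$ and $\Gamma=\SL(m+n,\Z)$, identify $G/\Gamma$ with the space of unimodular lattices, and let $x=\Z^{m+n}$. For $0<\delta<1$, let $\mathcal O_\delta$ be the set of lattices with no nonzero vector of supremum norm at most $\delta$. It is open and contains $x$. A solution of \eqref{eq:dirichlet} gives the nonzero vector
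\[
a(\log Q)u(\Phi)(-\mathbf q,\mathbf p)=\bigl(Q^n(\Phi\mathbf p-\mathbf q),\,Q^{-m}\mathbf p\bigr),
\]
whose norm is at most $\delta$. So every $s$ for which $\varphi(s)$ is $DT$-improvable lies in one of the countably many closed sets
\[
B=\{s\in I:a(t)u(\varphi(s))x\notin\mathcal O_\delta\text{ for all }t\ge t_0\},\qquad \delta\in\mathbb Q\cap(0,1),\quad t_0\in\mathbb N .
\]
Apply \eqref{eq:weighted} with $\omega$ the indicator function of $B$, and with a nonzero $f\ge0$ supported in $\mathcal O_\delta$. The left side is $0$ and $\mu_G(f)>0$, so $\abs B=0$.
\end{proof}

\begin{thebibliography}{Sha09b}

\bibitem[Bak78]{Bak78} R.~C. Baker, \emph{Dirichlet's theorem on Diophantine approximation}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 37--59.

\bibitem[Bug02]{Bug02} Y.~Bugeaud, \emph{Approximation by algebraic integers and Hausdorff dimension}, J. London Math. Soc. (2) \textbf{65} (2002), 547--559.

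\bibitem[Dan85]{Dan85} S.~G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem[DM93]{DM93} S.~G. Dani and G.~A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. \textbf{16}, Part 1 (1993), 91--137.

\bibitem[DS70]{DS70} H.~Davenport and W.~M. Schmidt, \emph{Dirichlet's theorem on Diophantine approximation II}, Acta Arith. \textbf{16} (1969/70), 413--424.

\bibitem[FW94]{FW94} G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem[Kem78]{Kem78} G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KM98]{KM98} D.~Y. Kleinbock and G.~A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. (2) \textbf{148} (1998), 339--360.

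\bibitem[KW08]{KW08} D.~Kleinbock and B.~Weiss, \emph{Dirichlet's theorem on Diophantine approximation and homogeneous flows}, J. Mod. Dyn. \textbf{2} (2008), 43--62.

\bibitem[MS95]{MS95} S.~Mozes and N.~A. Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 149--159.

\bibitem[Rat91]{Rat91} M.~Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. (2) \textbf{134} (1991), 545--607.

\bibitem[Sha96]{Sha96} N.~A. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{106} (1996), 105--125; arXiv:math/0002184.

\bibitem[Sha09a]{Sha09a} N.~A. Shah, \emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, Invent. Math. \textbf{177} (2009), 509--532.

\bibitem[Sha09b]{Sha09b} N.~A. Shah, \emph{Asymptotic evolution of smooth curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009), 281--304.

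\bibitem[SY16]{SY16} N.~A. Shah and L.~Yang, \emph{Equidistribution of curves in homogeneous spaces and Dirichlet's approximation theorem for matrices}, arXiv:1606.00152 (2016).

\bibitem[SY22]{SY22} N.~A. Shah and P.~Yang, \emph{Equidistribution of non-uniformly stretching translates of shrinking smooth curves and weighted Dirichlet approximation}, arXiv:2204.03194 (2022).

\bibitem[Shi25]{Shi25} Y.~Shin, \emph{Equidistribution of expanding translates of smooth curves in homogeneous spaces under the action of a product of $\mathrm{SO}(n,1)$'s}, arXiv:2511.04799 (2025).

\bibitem[Yan16]{Yan16} L.~Yang, \emph{Equidistribution of expanding curves in homogeneous spaces and Diophantine approximation on square matrices}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5291--5308.

\bibitem[Yan20]{Yan20} P.~Yang, \emph{Equidistribution of expanding translates of curves and Diophantine approximation on matrices}, Invent. Math. \textbf{220} (2020), 909--948.

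\end{thebibliography}

\end{document}
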